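\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MPS}{Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'{y} and \v{S}kovro\v{n}}
\newcommand{\LS}{Lester and S{\o}rensen}
\newcommand{\mbal}{m^\flat_{k,\mathrm{bal}}(n)}
\newcommand{\meq}{m^\flat_{k,\mathrm{eq}}(n)}
\newcommand{\msh}{m^\sharp_k(n)}
\newcommand{\mcf}{m^{\mathrm{CF}}_k(n)}

\title{Why do $O(k\log n)$ sorted projections determine\\ any $n$ points in $\R^k$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

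\begin{document}
\maketitle

\begin{abstract}
\noindent
A list of $m$ directions in $\R^k$ turns a multiset of $n$ points into $m$
sorted lists of inner products.  \LS{} proved that, for almost every list of
directions, these determine every such multiset once $m$ reaches an explicit
threshold of order $k\log n\,\log\log n$.  Their proof, which refines arguments
of \MPS{} and of Hair and Sahai, passes to an expanding subgraph of a coloured
graph and finds $k$ spanning trees in it by sampling colours.  We give a shorter
proof of a stronger statement: almost every list of more than $2k\log_2(2n)-2$
directions suffices.  The proof is one elementary induction, in which
polynomials are split into leading parts and remainders.  The new threshold is
never larger than the old one, and it is optimal up to a constant factor,
uniformly in $k$ and $n$.  For $1000$ points in the plane it is $42$ in place
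of $133$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The problem}

Let $k\ge2$ and $n\ge2$, and let $D=(d_1,\dots,d_m)$ be a list of nonzero
vectors of $\R^k$, called \emph{directions}.  Given a multiset $X$ of $n$ points
of $\R^k$, record for each $j$ the $n$ numbers $x\cdot d_j$ with $x\in X$, in
increasing order.  In the language of \cite{LS26}, $D$ \emph{separates}
multisets of size $n$ if no two of them have the same record, and $m_k(n)$ is
the least length of a list that does so.

The record is used in machine learning as a permutation-invariant encoding of
$X$ \cite{BHS,DWTLB}, and for $k=2$ it is the family of X-rays studied in
discrete tomography \cite{BL90,MPS}.  In both settings a single list has to
serve all multisets, including those built with knowledge of the list.

\subsection{What is already known}

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{A lower bound.}  A construction from the vertices of a
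  parallelepiped gives $m_k(n)>(k-1)\log_2n$ \cite[Theorem~5]{DWTLB}; the planar
  case is in \cite{BL90}.
\item \emph{Two dimensions.}  \MPS{} \cite{MPS} proved that
  $m_2(n)=O(\log n\,\log\log n)$, by finding two spanning trees with disjoint
  sets of colours in an edge-coloured graph.
\item \emph{All dimensions.}  Hair and Sahai \cite{HS26}, working on list
  recovery of codes, extended that argument to any number of trees.  \LS{}
  \cite[Theorem~1.1]{LS26} applied it to sorted projections and sharpened it,
  obtaining the explicit thresholds recalled below and
  $m_k(n)=O(k\log n\,\log\log n)$.
\end{itemize}
The first open question of \cite{LS26} is whether the factor $\log\log n$ can be
removed.

\subsection{What we will show}

We remove that factor, by a proof that needs no spanning trees.

\begin{theorem}[Logarithmically many directions suffice]
\label{thm:main}
Let $k\ge2$, $n\ge2$ and
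\[
  m\;>\;2k\log_2(2n)-2 .
\]
There is a nonzero polynomial $Q$ in $mk$ variables, with integer coefficients,
such that every list $D$ of $m$ directions in $\R^k$ with $Q(D)\ne0$ separates
multisets of size $n$.  In particular, the lists that fail form a set of
Lebesgue measure zero in $\R^{mk}$.
\end{theorem}

The least $m$ that the theorem allows is
$m^*_k(n):=\lfloor2k\log_2(2n)\rfloor-1$.  Together with the lower bound above,
this gives $m_k(n)=\Theta(k\log n)$, with absolute constants.

The thresholds of \cite{LS26} are defined as follows.  For $m\ge2$ and
$1\le t\le\lceil m/2\rceil$, put
\[
  P(m,t)\;:=\;\log_2(2n)\prod_{j=0}^{t-1}\Bigl(1-\frac{m}{4(m-j)\ln(2n)}\Bigr).
\]
For $k\le q\le m$, put $B(m,q):=(q-r)P(m,t)+rP(m,t+1)$, where $m=qt+r$ and
$0\le r<q$; the second term is absent if $r=0$.  Then
\begin{align*}
  \mbal&\;:=\;\min\{m\ge k: B(m,q)<q-k+1\text{ for some }q\in\{k,\dots,m\}\},\\
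  \meq&\;:=\;\min\{qT: q\ge k,\ T\ge1,\ qP(qT,T)<q-k+1\},\\
  \msh&\;:=\;\min\{kT: T\ge1,\ kP(kT,T)<1\},\\
  \mcf&\;:=\;(4k-2)\ln(2n)\ln\bigl(k\log_2(2n)\bigr)+k+1 .
\end{align*}

\begin{theorem}[The earlier thresholds]
\label{thm:compare}
For all $k\ge2$ and $n\ge2$,
\[
  m^*_k(n)\;\le\;\mbal\;\le\;\meq\;\le\;\msh\;\le\;\bigl\lceil\mcf\bigr\rceil .
\]
Hence almost every list of $m$ directions separates multisets of size $n$ as
soon as $m$ reaches any one of these numbers.
\end{theorem}

The last three inequalities are from \cite{LS26}, and we reprove them.  So
Theorems~\ref{thm:main} and~\ref{thm:compare} contain every assertion of
\cite[Theorem~1.1]{LS26}, for every $k$ and $n$.  Table~\ref{tab:numbers} shows
the size of the improvement.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llrrrrr@{}}
  \toprule
  & & $n=10^2$ & $10^3$ & $10^4$ & $10^6$ & $10^9$\\
  \midrule
  $k=2$ & lower bound & $11$ & $16$ & $20$ & $29$ & $43$\\
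        & $m^*_k(n)$  & $29$ & $42$ & $56$ & $82$ & $122$\\
        & $\mbal$     & $82$ & $133$ & $189$ & $310$ & $507$\\
  \addlinespace
  $k=3$ & lower bound & $16$ & $22$ & $29$ & $42$ & $62$\\
        & $m^*_k(n)$  & $44$ & $64$ & $84$ & $124$ & $184$\\
        & $\mbal$     & $160$ & $258$ & $363$ & $587$ & $951$\\
  \bottomrule
\end{tabular}
\caption{Bounds on $m_k(n)$.  The middle row of each group is from
Theorem~\ref{thm:main}, and the other rows are from \cite[Table~S1]{LS26}.}
\label{tab:numbers}
\end{table}

\subsection{Method}

We start where \cite{MPS,HS26,LS26} do.  Two multisets with the same record
give a graph on their points, with one perfect matching for each direction, and
each edge is a linear equation in the points.  The earlier proofs then choose a
subgraph of extremal density, estimate its cuts, follow its components as random
colours are added, assemble $k$ spanning trees from blocks of colours, and show
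that a determinant attached to the trees is nonzero.  We replace all of these
steps by one induction on the equations.

Treat the coordinates of the directions as indeterminates, so that the points
become vectors of polynomials.  Choose a direction, and split each polynomial
into a leading part and a remainder with respect to its coordinates.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{Only a matching is lost.}  The equation of an edge passes either to
  the leading parts or to the remainders, except for some edges that belong to
  the chosen direction.
\item \emph{The lost edges are paid for.}  Each vertex has a cost, initially at
  most $N^k/2$ if there are $N$ vertices.  The splitting does not raise the cost
  of any vertex, and it at least halves the product of the costs of the two ends
  of a lost edge.
\end{itemize}
So the graph has at most $N\log_2(N^k/2)$ edges, which bounds $m$.

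Several ideas here are borrowed.  The matching graph, and the exclusion of one
polynomial's zero set for each graph, are due to \cite{MPS}.  Deleting a
matching and treating the pieces by induction is the classical way to bound the
number of edges in a subgraph of the hypercube; see for instance \cite{Hart}.
Replacing transcendental numbers by indeterminates and working with coefficients
is standard for sums of transcendental dilates \cite{KL,CL}, and our use of
heavy and light points is modelled on the heavy paths of \cite{ST}.  There is
also a precedent for the outcome: Alon, Buci\'c and Sauermann \cite{ABS} used
linear algebra to remove a factor $\log\log n$ from Matou\v{s}ek's
graph-theoretic bound \cite{Mat} on unit distances in typical norms.  Our proofs
use no result from any of these papers.

\paragraph{Organisation.}  Section~\ref{sec:prelim} defines drawings and costs.
Section~\ref{sec:edges} contains the induction, and Section~\ref{sec:generic}
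deduces Theorem~\ref{thm:main}.  Section~\ref{sec:compare}, which is needed only
for the comparison with \cite{LS26}, proves Theorem~\ref{thm:compare}.
Section~\ref{sec:open} collects some questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Drawings.}  Let $R$ be the ring of polynomials over $\Q$ in $mk$
indeterminates $\xi_{j\ell}$, where $1\le j\le m$ and $1\le\ell\le k$.  The
vector $\xi_j:=(\xi_{j1},\dots,\xi_{jk})\in R^k$ stands for the direction $d_j$.
A \emph{coloured graph} $G$ is a finite loopless multigraph whose edges have
colours in $\{1,\dots,m\}$, the edges of each colour forming a matching.  Its
number of edges is $e(G)$.

\begin{definition}[Drawing]
A \emph{drawing} of a coloured graph assigns a point $p_u\in R^k$ to each vertex
$u$, in such a way that $p_u\ne p_v$ and
\begin{equation}
\label{eq:edge}
  (p_u-p_v)\cdot\xi_j=0
\end{equation}
for every edge $uv$ of colour $j$.  Vertices that are not adjacent may be given
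the same point.
\end{definition}

\paragraph{Costs.}  A \emph{distribution} $\omega$ is a probability measure with
finite support, and its \emph{points} are the elements of that support.  A point
$z$ is \emph{heavy} if $\omega(z)>\frac12$, and \emph{light} otherwise.  There
is at most one heavy point.

\begin{definition}[Cost]
Let $\lambda(\omega)$ be the smaller of $\frac12$ and the total mass of the
light points of $\omega$.  The \emph{cost} of a point $z$ of $\omega$ is
\[
  F_\omega(z)\;:=\;
  \begin{cases}
    1 & \text{if $z$ is heavy,}\\
    \lambda(\omega)/\omega(z) & \text{if $z$ is light.}
  \end{cases}
\]
\end{definition}

A light point has $\omega(z)\le\lambda(\omega)$, so every cost is at least $1$.

Suppose now that $\omega$ is the distribution of a random pair $(Z',Z'')$.  Let
$\omega'$ be the distribution of $Z'$, and $\omega^y$ that of $Z''$ given
$Z'=y$.  For a point $z=(z',z'')$ of $\omega$, we call $z'$ heavy or light with
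respect to $\omega'$, and $z''$ heavy or light with respect to $\omega^{z'}$.
The \emph{gain} from splitting $z$ into its two parts is
\[
  \gamma(z)\;:=\;\frac{F_\omega(z)}{F_{\omega'}(z')\,F_{\omega^{z'}}(z'')} .
\]

\begin{lemma}[Splitting a distribution]
\label{lem:gain}
Let $z$ and $w$ be points of $\omega$.  Then
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\gamma(z)\ge1$;
\item $\gamma(z)\gamma(w)\ge2$ if at least one of $z',w'$ is light and at least
  one of $z'',w''$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda:=\lambda(\omega)$ and $a:=\lambda(\omega')$.  Put
$b:=\omega'(y)\lambda(\omega^y)$ if $\omega'$ has a heavy point $y$, and $b:=0$
otherwise.  Then $a\le\frac12$ and $b\le\frac12(1-a)$.

Since $\omega(z)=\omega'(z')\,\omega^{z'}(z'')$, a point with a light part is
light.  The points with $z'$ light have mass at least $a$, and those with $z'$
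heavy and $z''$ light have mass at least $b$.  So $\lambda\ge\min\{\frac12,a+b\}$.
It follows that $\lambda\ge a$ and $\lambda\ge b$, and also that
$\lambda^2\ge2ab$, because $2ab\le(a+b)^2$ and $2ab\le a(1-a)\le\frac14$.  The
definition of the cost now gives the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
  $z'$ & $z''$ & $\gamma(z)$\\\hline
  heavy & heavy & $F_\omega(z)\ge1$\\
  light & heavy & $\lambda/\bigl(a\,\omega^{z'}(z'')\bigr)\ge\lambda/a\ge1$\\
  heavy & light & $\lambda/b\ge1$\\
  light & light & $\lambda/\bigl(a\,\lambda(\omega^{z'})\bigr)\ge2$
\end{tabular}
\end{center}
This proves (a).  In (b), either one of the two points is in the last row, and
we are done by (a), or one is in the second row and the other in the third, and
$\gamma(z)\gamma(w)\ge\lambda^2/(ab)\ge2$.
\end{proof}

\section{Upper bounds on the number of edges}
\label{sec:edges}

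Fix a colour $j$.  Regard the elements of $R$ as polynomials in
$\xi_{j1},\dots,\xi_{jk}$, whose coefficients are polynomials in the other
indeterminates, and order the monomials in $\xi_{j1},\dots,\xi_{jk}$
lexicographically.  Given such a monomial $M$, let $f'$ be the term of $f\in R$
that belongs to $M$ (that is, $M$ times its coefficient), and let $f'':=f-f'$.
We call these the \emph{leading part} and the \emph{remainder} of $f$.  Both are
additive in $f$, and we apply them to vectors coordinate by coordinate.

\begin{lemma}[Splitting an equation]
\label{lem:split}
Let $g\in R^k$ be nonzero, and suppose that no monomial larger than $M$ occurs
in it.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $g\cdot\xi_i=0$ with $i\ne j$, then $g'\cdot\xi_i=0$.
\item If $g\cdot\xi_j=0$, then $g'_\ell=0$ and $g''_\ell\ne0$ for some
  coordinate $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
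(a) The entries of $\xi_i$ are coefficients, so $g'\cdot\xi_i=(g\cdot\xi_i)'$.

(b) Otherwise every nonzero $g_\ell$ has largest monomial $M$.  The nonzero
summands of $\sum_\ell\xi_{j\ell}\,g_\ell$ then have the pairwise different
largest monomials $\xi_{j\ell}M$, so their sum is not zero.
\end{proof}

A \emph{product distribution} on $R^k$ is the distribution of a random vector
whose $k$ coordinates are independent.

\begin{lemma}[The costs pay for the edges]
\label{lem:key}
Let $p$ be a drawing of a coloured graph $G$, and let $\omega$ be a product
distribution on $R^k$ with $\omega(p_u)>0$ for every vertex $u$.  Then
\[
  2^{e(G)}\;\le\;\prod_uF_\omega(p_u).
\]
\end{lemma}

\begin{proof}
We use induction on the number of monomials, in all $mk$ indeterminates, that
occur in points of $\omega$.  If $G$ has no edge, the claim holds because costs
are at least $1$.  Otherwise let $j$ be the colour of some edge, and let $M$ be
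the largest monomial in $\xi_{j1},\dots,\xi_{jk}$ that occurs in a point of
$\omega$.  Split every point as $z=z'+z''$.  Lemma~\ref{lem:split} applies to
$g=p_u-p_v$ for every edge $uv$.

\emph{The distributions.}  Let $Z$ have distribution $\omega$, identify it with
the pair $(Z',Z'')$, and define $\omega'$, $\omega^y$ and $\gamma$ as in
Section~\ref{sec:prelim}.  The coordinates of $Z$ are independent and are split
separately.  So $\omega'$ and every $\omega^y$ are product distributions, and
\begin{equation}
\label{eq:factor}
  \text{the $\ell$-th factor of $\omega^y$ depends only on $\ell$ and $y_\ell$.}
\end{equation}
No monomial of $R$ occurs both in a leading part and in a remainder.  Some point
of $\omega$ has a nonzero leading part, by the choice of $M$, and some point has
a nonzero remainder, by Lemma~\ref{lem:split}(b).  So $\omega'$ and every
$\omega^y$ involve fewer monomials than $\omega$.

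\emph{The edges that survive.}  Call an edge $uv$ \emph{lost} if it has colour
$j$ and $p'_u\ne p'_v$, and let $h$ be the number of lost edges.  The other
edges are of two kinds.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item Those with $p'_u\ne p'_v$ have colours other than $j$.  By
  Lemma~\ref{lem:split}(a), $p'$ is a drawing of the graph that they form on the
  whole vertex set.
\item Those with $p'_u=p'_v$ have $p''_u-p''_v=p_u-p_v$.  So, for each point $y$
  of $\omega'$, $p''$ is a drawing of the subgraph induced by $\{u:p'_u=y\}$.
\end{itemize}
Apply the induction hypothesis to the first graph with $\omega'$, and to each of
the others with its $\omega^y$.  Multiplying the results gives
\[
  2^{e(G)-h}\;\le\;\prod_uF_{\omega'}(p'_u)\,F_{\omega^{p'_u}}(p''_u)
  \;=\;\prod_u\frac{F_\omega(p_u)}{\gamma(p_u)} .
\]
It remains to show that $\prod_u\gamma(p_u)\ge2^h$.

\emph{The edges that are lost.}  Let $uv$ be lost.  The leading parts $p'_u$ and
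$p'_v$ are different, so they are not both heavy.  By
Lemma~\ref{lem:split}(b) there is a coordinate $\ell$ in which the leading parts
agree and the remainders differ.  By \eqref{eq:factor}, $\omega^{p'_u}$ and
$\omega^{p'_v}$ have the same $\ell$-th factor.  If $p''_u$ and $p''_v$ were both
heavy, this factor would give mass more than $\frac12$ to each of two different
polynomials.  So the remainders are not both heavy either, and
$\gamma(p_u)\gamma(p_v)\ge2$ by Lemma~\ref{lem:gain}(b).  The lost edges form a
matching, and every gain is at least $1$ by Lemma~\ref{lem:gain}(a).  Hence
$\prod_u\gamma(p_u)\ge2^h$.
\end{proof}

\begin{corollary}
\label{cor:edges}
A coloured graph on $N\ge2$ vertices that has a drawing has at most
$N(k\log_2N-1)$ edges.
\end{corollary}

\begin{proof}
Let the $\ell$-th factor of $\omega$ be the distribution of the $\ell$-th
coordinate of $p_u$ for a uniformly random vertex $u$.  Then
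$\omega(p_u)\ge N^{-k}$, and so $F_\omega(p_u)\le N^k/2$, for every $u$.  Now
apply Lemma~\ref{lem:key}.
\end{proof}

\begin{remark}[Why this cost]
The more obvious cost $1/\omega(z)$ would make every gain equal to $1$, leaving
nothing for the lost edges; the factor $\lambda(\omega)$ supplies the surplus.
The purpose of taking the coordinates independent is \eqref{eq:factor}, which
lets us compare the remainders of two vertices whose leading parts differ.
\end{remark}

\section{From indeterminates to real directions}
\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le s\le n$, and let $G$ be a coloured graph on $\{1,\dots,2s\}$ in which
all $m$ colour classes are perfect matchings.  Then
$e(G)=ms>2s\bigl(k\log_2(2s)-1\bigr)$, so by Corollary~\ref{cor:edges} $G$ has
no drawing.

Let $S$ be the space of solutions of the equations \eqref{eq:edge} of $G$ over
the field of fractions $K$ of $R$.  A solution with $p_u\ne p_v$ on every edge
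would become a drawing on clearing denominators.  So $S$ is the union, over the
edges $uv$, of the subspaces $\{p\in S:p_u=p_v\}$.  As $K$ is infinite, one of
these finitely many subspaces is all of $S$.  For that edge $uv$, each
coordinate of $p_u-p_v$, viewed as a linear form in the unknowns, is a
$K$-linear combination of the left sides of the equations \eqref{eq:edge}.  Let
$Q_G$ be a nonzero polynomial with integer coefficients that is a common
denominator for these $k$ combinations.  If $Q_G(D)\ne0$ we may substitute $d_j$
for $\xi_j$ in them, and so every real solution of the equations of $G$ for the
directions $D$ has $p_u=p_v$.

Let $Q$ be the product of the $Q_G$ over the finitely many choices of $s$ and
$G$.  Suppose that $Q(D)\ne0$ and that two different multisets of size $n$ have
the same record.  Deleting their common part leaves multisets $X$ and $Y$ of
some size $s\ge1$ that have no point in common and still have the same record.
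Take their $2s$ points, with multiplicity, as vertices.  For each $j$, sort $X$
and $Y$ by inner product with $d_j$, and join the $i$-th point of $X$ to the
$i$-th point of $Y$ in colour $j$, for $i=1,\dots,s$.  This is one of the graphs
$G$, and the points are a real solution of its equations in which the two ends
of every edge are different.  That contradicts $Q_G(D)\ne0$.

Finally, the zero set of a nonzero real polynomial has measure zero.
\end{proof}

\begin{remark}[One parameter for each direction]
\label{rem:moment}
The same proof works with $R=\Q[\tau_1,\dots,\tau_m]$ and
$\xi_j=(1,\tau_j,\dots,\tau_j^{k-1})$.  Now $M$ is a power of $\tau_j$, and the
monomials $\tau_j^{\ell-1}M$ in Lemma~\ref{lem:split}(b) are again pairwise
different.  So, under the same condition on $m$, the directions
$(1,\tau_j,\dots,\tau_j^{k-1})$ separate multisets of size $n$ for almost every
$(\tau_1,\dots,\tau_m)\in\R^m$.
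\end{remark}

\section{Comparison with the earlier thresholds}
\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $L:=\log_2(2n)\ge2$.  Then $P(m,t)=L\prod_{j<t}(1-x_j)$ with
$x_j:=m/\bigl(4(m-j)\ln(2n)\bigr)$.  For $j<t\le\lceil m/2\rceil$ we have
$m/(m-j)<2$, so $0<x_j<1$.

\emph{The first inequality.}  Since $m\ge2t-1$, we have
$j/m\le(j+\frac12)/(2t)$ for $j<t$.  The midpoint rule underestimates the
integral of a convex function, so
\[
  \sum_{j<t}\frac m{m-j}\;\le\;\sum_{j<t}\frac1{1-(j+\frac12)/(2t)}
  \;\le\;2t\int_0^{1/2}\frac{dx}{1-x}\;=\;2t\ln2 .
\]
Hence $P(m,t)\ge L\bigl(1-\sum_{j<t}x_j\bigr)\ge L-t/2$, and therefore
$B(m,q)\ge qL-m/2$.  If $B(m,q)<q-k+1$ for some $q\in\{k,\dots,m\}$, it follows
that
\[
  m\;>\;2q(L-1)+2k-2\;\ge\;2kL-2 .
\]
So $m\ge m^*_k(n)$.

\emph{The second and third.}  The condition that defines $\meq$ is the case
$m=qT$ of the one that defines $\mbal$, and the condition that defines $\msh$ is
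its case $q=k$.

\emph{The fourth.}  Let $kT$ be the largest multiple of $k$ that is at most
$\lceil\mcf\rceil$.  Then $T\ge1$ and $kT-1>(4k-2)\ln(2n)\ln(kL)$.  By the
inequality between the arithmetic and harmonic means,
\[
  \sum_{j<T}\frac{kT}{kT-j}\;\ge\;\frac{2kT^2}{(2k-1)T+1}
  \;>\;\frac{2(kT-1)}{2k-1}\;>\;4\ln(2n)\ln(kL).
\]
So for $m=kT$ and $t=T$ we have $\sum_{j<T}x_j>\ln(kL)$, and $1-x\le e^{-x}$
gives $kP(kT,T)<1$.  Thus $\msh\le kT\le\lceil\mcf\rceil$; in particular all
three minima exist.

The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item What is the right constant?  For fixed $k$ and large $n$, the ratio
  $m_k(n)/\log_2n$ lies between $k-1$ and $2k+o(1)$.  For $k=2$ the lower end
  can be raised to about $1.39$ \cite[Theorem~1.3]{LS26}.
\item Do $O(k\log N)$ perfect matchings on $N$ vertices force $k$ spanning trees
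  with disjoint sets of colours on some common set of at least two vertices?
  This question from \cite{LS26} remains open, since our proof bypasses the
  trees.
\item Can the parameters $\tau_j$ of Remark~\ref{rem:moment} be taken to be
  explicit integers of moderate size, still with $m=O(k\log n)$?
\end{itemize}

\section*{Statement on AI use}
This paper, including its proofs, was written by an AI model (Claude).  None of
the proofs depends on a computer calculation.

\end{document}
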